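# A short proof of moment propagation and sharp relaxation rates for the non-cutoff Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, He and Ji proved global well-posedness, propagation of polynomial and exponential moments, and sharp relaxation rates for the non-cutoff Boltzmann equation on the torus, for data close to equilibrium in a polynomially weighted norm. We give a short proof of their full theorem. All the upper bounds follow from one energy inequality whose constants are uniform over a class of weights that are log-concave in the kinetic energy. The proof uses no moment series, semigroup smoothing or pseudodifferential commutators.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\mathcal T=\partial_t+v\cdot\nabla_x$. We study
$$\mathcal Tf=Q(\mu+f,\mu+f),\qquad f(0)=f_0. \tag{1}$$
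The collision operator is given by
$$(Q(g,f),h)=\int B\,g_*f\,(h'-h)\,d\sigma\,dv_*\,dv,\qquad v'=\tfrac12(v+v_*)+\tfrac12|z|\sigma,\quad z=v-v_*.$$
A star or a prime denotes evaluation at $v_*$ or $v'$. The kernel is $B=|z|^\gamma b(\cos\theta)$, where $\cos\theta=\sigma\cdot z/|z|$. It is supported in $\theta\le\pi/2$, where it satisfies
$$\sin\theta\, b(\cos\theta)\asymp\theta^{-1-2s},\qquad 0<s<1,\quad -3<\gamma\le1,\quad \gamma+2s>-1.$$

Write $|f|_l=\|\langle v\rangle^lf\|_{L^2_v}$ and $|f|_{s,l}=\|\langle v\rangle^lf\|_{H^s_v}$ for the norms of $L^2_l$ and $H^s_l$. With sums over $|\alpha|\in\{0,2\}$, put
$$\|f\|_{X_k}^2=\sum_\alpha\int|\partial_x^\alpha f|_{k-4|\alpha|}^2\,dx,\qquad \|f\|_{Y_k}^2=\sum_\alpha\int|\partial_x^\alpha f|_{s,\,k-4|\alpha|+\gamma/2}^2\,dx.$$
For any fixed $n_0\ge0$, put
$$\|f\|_{\mathcal X_a^\beta}^2=\sum_\alpha\int\big|(\mathcal G^a_\beta)^{1/2}\partial_x^\alpha f\big|_{-n_0|\alpha|}^2\,dx,\qquad \mathcal G^a_\beta=\sum_{n\in(4/\beta)\mathbb N_0}\left(\frac{(a\langle v\rangle^\beta)^n}{\Gamma(n+1)}\right)^s.$$

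**Theorem.** There is $\varepsilon_0>0$, depending only on $B$, such that the following holds for data with
$$\mu+f_0\ge0,\qquad \iint (1,v,|v|^2)f_0\,dv\,dx=0,\qquad \|f_0\|_{X_{48}}<\varepsilon_0. \tag{2}$$

**(a)** Problem (1) has a unique solution in $L^\infty(\mathbb R_+;X_{48})\cap L^2(\mathbb R_+;Y_{48})$. It satisfies $\mu+f\ge0$ and, for every $k\ge48$,
$$\sup_{t\ge0}\|f(t)\|_{X_k}^2+\int_0^\infty\|f\|_{Y_k}^2\,dt\le C_k\|f_0\|_{X_k}^2.$$

**(b)** If $\gamma\ge0$, there is $\lambda>0$ such that $\|f(t)\|_{X_k}\le C_ke^{-\lambda t}\|f_0\|_{X_k}$ for all $k\ge48$.

**(c)** If $\gamma<0$ and $48\le l<k$, then $\|f(t)\|_{X_l}\le C_{k,l}\langle t\rangle^{-(k-l)/|\gamma|}\|f_0\|_{X_k}$.

**(d)** Let $\gamma<0$ and $k>48$. Let $\mathfrak A$ be the set of solutions whose data satisfy (2) and $\|\langle v\rangle^kf_0\|_{L^2_xL^1_v}\le1$. For all large $t$,
$$\sup_{f\in\mathfrak A}\|f(t)\|_{L^1_{x,v}}\ge c_k\,t^{-k/|\gamma|}.$$
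In particular, $\sup_{f\in\mathfrak A}\|(1+t)^{k/|\gamma|+\eta}f\|_{L^\infty_tL^1_{x,v}}=\infty$ for every $\eta>0$.

**(e)** Let $f_0\in\mathcal X^\beta_{a_0}$, where $0<\beta\le2$ and $a_0>0$. There are $a\in(0,a_0)$ and $c_1,c_2>0$, depending on $f_0,\beta,a_0$, such that
$$\|f(t)\|_{\mathcal X_a^\beta}\le c_1e^{-c_2t^\varrho}\|f_0\|_{\mathcal X_{a_0}^\beta},\qquad \varrho=\frac{\beta}{\beta+\max\{0,-\gamma-\beta s\}}.$$

### 1.2. Previous work and what is new

This is Theorem 1.1 of Cao, He and Ji [CHJ], with three small extensions. Parts (a) and (b) allow $\gamma>0$, part (e) allows $\beta=2$, and the lower bound in (d) has no loss in the exponent.

The theory for perturbations with Gaussian decay is due to [GS, AMUXY]. Polynomial perturbations were treated in [GMM] for hard spheres and in [HTT, AMSY] for non-cutoff hard potentials. Later work on polynomial tails covers $L^2\cap L^\infty$ data [Ca] and the whole space [CG, CDL]. To my knowledge, [CHJ] contains the only proof of the full statement.

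That proof tracks the dependence on $k$ in binomial expansions of $\langle v'\rangle^k$ and then sums the moment inequalities. It also uses smoothing estimates for a dual semigroup. These rest on a commutator theorem for $Q$ and $\langle D_v\rangle^\ell$, proved by dyadic decomposition in both velocity and frequency.

The contribution here is a proof that needs none of these steps.

1. **One pointwise lemma covers all weights.** For $w=\langle v\rangle^ke^{\psi(\langle v\rangle^2)}$ with $\psi$ concave, we truncate the ratio $w'/w$ at $2$. The tangent-line inequality for $\log w$ then gives a Povzner-type estimate with the required damping rate (Lemma 1).
2. **Large moments reduce to small data.** The constants do not depend on $\psi$, so $\psi$ can be chosen to make the given datum small in the weighted norm. Only powers $36\le k\le49$ occur in the collision estimates.
3. **The nonlinearity is a source in a time-integrated linear estimate** (Proposition 7), so no smoothing is needed.

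The same estimates give local existence, uniqueness and positivity, which [CHJ] quotes from other papers.

Several devices are borrowed. The splitting in Proposition 7 is a variant of the Caflisch decomposition [Cf] used in [CG, CDL], and is combined with Kawashima's compensating function [K]. Matching Young's inequality to the collision Jacobian follows [DM]. The lower weights on $x$-derivatives come from [HTT, AMSY, CHJ], and the data in (d) are adapted from [CHJ]. No result of these papers is used.

## 2. Preliminaries

Unless indicated otherwise, $c,C>0$ depend only on $B$. Collision integrals are computed for smooth compactly supported $f,h$, as limits of integrals over $\theta>\epsilon$. The resulting estimates extend by density.

### Quoted results

We quote three standard estimates for the unweighted $L^2_v$ pairing. All three predate [CHJ].

**(I1)** [He, Theorem 1.1]. One has
$$|(Q(g,f),h)|\le C|g|_5|f|_{s,\gamma/2+s}|h|_{s,\gamma/2+s}.$$

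**(I2)** [He, Theorem 1.2]; see also [ADVW]. If $G=\mu+g\ge0$ and $|g|_{12}$ is small enough, then
$$-(Q(G,f),f)\ge c|f|_{s,\gamma/2}^2-C|f|_{\gamma/2}^2.$$

**(I3)** [AMUXY, Propositions 2.1 and 2.2]. Let $Lf=-Q(\mu,f)-Q(f,\mu)$ and $\mathcal Lg=\mu^{-1/2}L(\sqrt\mu\, g)$. Let $P$ be the orthogonal projection onto $\sqrt\mu\operatorname{span}\{1,v,|v|^2\}=\ker\mathcal L$. Then
$$(\mathcal Lg,g)\ge c|(1-P)g|_{s,\gamma/2}^2.$$

### Collision geometry

Put $E=\langle v\rangle^2$, $\zeta=\sin(\theta/2)\le2^{-1/2}$ and $\mathfrak b=\int b\,\zeta^2d\sigma$. Write $\sigma=\cos\theta\,z/|z|+\sin\theta\,n$ with $n\perp z$, and let $\operatorname{Av}$ denote the average over $n$. With a suitable azimuth $\varphi$ of $n$,
$$v'-v=-\zeta^2z+\zeta\sqrt{1-\zeta^2}\,|z|\,n, \tag{3}$$
$$E'-E=\zeta^2(E_*-E)+2\zeta\sqrt{1-\zeta^2}\,|v\times v_*|\cos\varphi. \tag{4}$$
In particular,
$$E'\le E+E_*,\qquad \big|\langle v'\rangle-\zeta\langle v_*\rangle\big|\le\langle v\rangle. \tag{5}$$

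Since $|v'-v_*|=\sqrt{1-\zeta^2}\,|z|$ and $|v'-v|=\zeta|z|$, polar coordinates give the changes of variables of [ADVW]. For fixed $\theta$, with $J=(1-\zeta^2)^{(3+\gamma)/2}\in[\frac14,1]$,
$$J\int|z|^\gamma\operatorname{Av}\Phi'\,dv=\int|z|^\gamma\Phi\,dv,\qquad \int\operatorname{Av}\Phi'\,dv_*=\zeta^{-3}\int\Phi\,dv. \tag{6}$$
Consequently, with $c_B=\int b\,(J^{-1}-1)\,d\sigma\in(0,\infty)$,
$$D_g(H):=\int Bg_*(H'-H)^2=-2(Q(g,H),H)+c_B\iint|z|^\gamma g_*H^2. \tag{7}$$

### Lower-order terms

We use freely that bounded Lipschitz functions are multipliers on $H^s$. Fix $s_0\in(0,s)$ with $\gamma+2s_0>-1$, and put $\ell(H)=|H|_{s_0,\gamma/2+s-1}^2$. By interpolation and a cutoff in $v$, for each $\eta>0$ there are $C_\eta,R_\eta$ such that
$$\ell(H)\le\eta|H|_{s,\gamma/2}^2+C_\eta\int_{|v|\le R_\eta}H^2. \tag{8}$$

If $0\le\chi(v)\le CE$, then
$$\iint|z|^\gamma E_*^2|g_*|\,\chi H^2\le C|g|_{12}\Big(\int\langle v\rangle^\gamma\chi H^2+\ell(H)\Big). \tag{9}$$
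For $|z|\ge1$, this follows from $|z|^\gamma\le C\langle v\rangle^\gamma\langle v_*\rangle^3$. For $|z|<1$, use
$$|z|^\gamma E_*^2\chi\le C|z|^{-1-2s_0}\langle v_*\rangle^{11}\langle v\rangle^{\gamma-2}.$$
Then apply the Hardy–Littlewood–Sobolev inequality on $L^{3/2}\times L^{3/(3-2s_0)}$, together with $L^2_1\subset L^{3/2}$ and $H^{s_0}\subset L^{6/(3-2s_0)}$.

### The energy identity

If $u\in L^2_{t,x}H^s_{\gamma/2+2}$ and $\mathcal Tu\in L^2_{t,x}H^{-s}_{-\gamma/2}$, then
$$u\in C_tL^2_{x,v},\qquad \frac d{dt}\|u\|_{L^2_{x,v}}^2=2(\mathcal Tu,u). \tag{10}$$
To see this, apply the Lions–Magenes lemma to each Fourier coefficient in $x$ and sum. On each coefficient, transport is multiplication by $iv\cdot\xi$, which is skew and maps $H^s_{\gamma/2+2}$ to its dual.

## 3. Collision estimates uniform in the weight

Call $m=e^{\psi(E)}$ **admissible** if $\psi$ is continuous on $[0,\infty)$, smooth on $(0,\infty)$, and
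$$\psi(0)=0,\qquad\psi(1)\le\delta,\qquad 0\le-E\ddot\psi\le3\dot\psi. \tag{11}$$
Dots denote derivatives in $E$. The number $\delta\le1/8$ is fixed in Proposition 4, and until then the constants do not depend on it.

Such a $\psi$ is nondecreasing, concave and subadditive, and $E\dot\psi\le\psi\le\delta E$ for $E\ge1$. In particular, $1/m$ is $1$-Lipschitz in $v$. In this section $m$ is admissible and bounded, hence Lipschitz. **No constant depends on $m$.**

Let $w=\langle v\rangle^km$ with $36\le k\le49$. Define
$$p=\frac{d\log w}{dE}=\frac k{2E}+\dot\psi,\qquad\kappa=Ep,\qquad\tau=\min(1,\kappa\zeta^2),\qquad\Lambda=\int b\,\tau\,d\sigma.$$
Then
$$\frac{18}E\le p\le\frac{25}E+\delta,\qquad 0\le-\dot p\le\frac{3p}E,\qquad 2\mathfrak b\le\Lambda\asymp\kappa^s\le CE^s. \tag{12}$$
Finally, set
$$r=w'/w,\qquad\rho=\min(r,2),\qquad\Omega=\{\zeta\langle v_*\rangle>10\langle v\rangle\}.$$

**Lemma 1.**

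1. $(\rho-1)^2+|\operatorname{Av}\rho-1|\le CE_*\tau$.
2. $\operatorname{Av}(\rho^2/J)-1\le-\tau/3+CE_*^2\,p\tau$.
3. Outside $\Omega$, $\ r-\rho\le Cm_*E_*^2\sqrt{p\tau\,p'\tau'}$. Here $p',\tau'$ are evaluated at $v'$, with the same $\theta$.

*Proof.* Let $\Delta=E'-E$ and $y=\kappa\zeta^2E_*$, so that $\min(1,y)\le E_*\tau$. Concavity of $\log w$ and (4) give
$$r\le e^{p\Delta},\qquad p|\Delta|\le y+2\sqrt{py},\qquad p|\operatorname{Av}\Delta|\le y.$$

*Part 1.* Let $y_0$ be a small constant and suppose $y\le y_0$. Then $p|\Delta|\le C\sqrt y\le\frac12$, so $r<2$ and $|\Delta|\le E/2$. By (12), $|\dot p|\le Cp(E)^2$ between $E$ and $E'$. Taylor's formula gives $\rho=r=1+p\Delta+O(y)$, and the claim follows. If $y>y_0$, use $0\le\rho\le2$.

*Part 2.* Suppose $pE_*\le1/6$. Since $\operatorname{Av}e^{x\cos\varphi}\le e^{x^2/4}$ and $\kappa\ge1$,
$$\operatorname{Av}r^2\le\exp\big(2p\zeta^2(E_*-E)+4p^2\zeta^2EE_*\big)\le e^{-\kappa\zeta^2(2-6pE_*)}\le e^{-\kappa\zeta^2}.$$
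Also $1/J\le e^{3\zeta^2}$. Hence $\operatorname{Av}(\rho^2/J)\le e^{-\kappa\zeta^2/2}\le1-\tau/3$.

If $pE_*>1/6$, part 1 and $1/J-1\le C\tau$ give
$$\operatorname{Av}(\rho^2/J)-1+\tau/3\le CE_*\tau\le CE_*^2p\tau.$$

*Part 3.* We may assume $r>2$. Then $y>y_0$ and $pE_*\ge p\Delta>\log2$, so $1\le CE_*^2p\tau$. Outside $\Omega$, (5) gives $E<E'\le121E$. Thus $p\tau\asymp p'\tau'$ by (12). Finally, $r\le11^km_*$ by (5) and subadditivity. ∎

Put $N(H)=\int\langle v\rangle^\gamma\Lambda H^2$ and $[H]^2=\delta N(H)+\ell(H)$. Both are at most $C|H|_{s,\gamma/2+s}^2$. Since $p\Lambda\le\delta\Lambda+CE^{s-1}$, estimate (9) gives
$$\begin{aligned}\int B|g_*|E_*^2\tau H^2&\le C|g|_{12}\big(N(H)+\ell(H)\big),\\ \int B|g_*|E_*^2p\tau H^2&\le C|g|_{12}[H]^2.\end{aligned} \tag{13}$$

**Lemma 2.** One has
$$\int_{\Omega^c}B|g_*|(r-\rho)|HK'|\le C|mg|_{12}[H][K], \tag{14}$$
$$\int_\Omega B|g_*f|\,(w')^2|h'|\le\mathcal K(g,f,h):=10^{-3}\,\mathfrak b\,\|f\|_{L^1}|wg|_{\gamma/2}|wh|_{\gamma/2}. \tag{15}$$

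*Proof.* For (14), combine Lemma 1(3), Cauchy–Schwarz, the first identity in (6), and (13).

On $\Omega$ we have $\langle v_*\rangle>14\langle v\rangle$, so $|z|^\gamma\le2\langle v_*\rangle^\gamma$. Moreover, $\langle v'\rangle\le1.1\,\zeta\langle v_*\rangle<\langle v_*\rangle$. Since $m$ is nondecreasing and $k-\gamma/2\ge35.5$,
$$|z|^\gamma w'\le2(1.1\zeta)^{35.5}\,w_*\langle v_*\rangle^{\gamma/2}\langle v'\rangle^{\gamma/2}.$$
Apply Cauchy–Schwarz in $(v_*,n)$ and the second identity in (6). This proves (15), because
$$2(1.1\zeta)^{35.5}\zeta^{-3/2}\le2(1.1)^{3.5}(0.605)^{16}\zeta^2<10^{-3}\zeta^2.\qquad∎$$

**Proposition 3.** For $36\le k\le48$,
$$|(Q(g,f),w^2h)|\le C|mg|_{12}|wf|_{s,\gamma/2+2s}|wh|_{s,\gamma/2}+\mathcal K(g,f,h). \tag{16}$$

*Proof.* Let $r,\rho$ be the ratios for the weight $\langle v\rangle^sw$. Put $H=\langle v\rangle^swf$ and $K=\langle v\rangle^{-s}wh$. The form to be estimated equals $\int Bg_*H(rK'-K)$, that is,
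$$(Q(g,H),K)+\int Bg_*H\big\{(\rho-1)(K'-K)+(\rho-1)K+(r-\rho)K'\big\}.$$
The last term, restricted to $\Omega$, is bounded by (15), since $r|HK'|=|f|(w')^2|h'|$. Each remaining piece is at most $C|mg|_{12}|H|_{s,\gamma/2+s}|K|_{s,\gamma/2+s}$:

- For $(Q(g,H),K)$, use (I1).
- For $(\rho-1)(K'-K)$, use Cauchy–Schwarz, Lemma 1(1) and (13). Here $D_{|g|}(K)\le C|g|_{12}|K|^2_{s,\gamma/2+s}$ by (7), (I1) and (9).
- For $(\rho-1)K$, average over $n$, then use Lemma 1(1) and (13).
- For $(r-\rho)K'$ on $\Omega^c$, use (14). ∎

The damping rate associated with $m$ is
$$\nu=\langle v\rangle^\gamma(1+E\dot\psi)^s\asymp\langle v\rangle^\gamma\Lambda.$$

**Proposition 4.** There are $\delta,R>0$ with the following property. Let $36\le k\le48$, let $G=\mu+g\ge0$, and let $|mg|_{12}$ be smaller than a fixed constant. Then, for all $f$ and $e$,
$$\begin{aligned}\big(Q(G,f)+Q(e,\mu),w^2f\big)\le{}&-c|wf|_{s,\gamma/2}^2-c|\nu^{1/2}wf|_0^2-\tfrac{\mathfrak b}{10}|wf|_{\gamma/2}^2+\tfrac{\mathfrak b}{100}|we|_{\gamma/2}^2\\&+C\int_{|v|\le R}(f^2+e^2)+C\|f\|_{L^1}^2|wg|_{\gamma/2}^2.\end{aligned} \tag{17}$$

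*Proof.* With $H=wf$,
$$(Q(G,f),w^2f)=\int BG_*(\rho HH'-H^2)+\int BG_*(r-\rho)HH'.$$
By Lemma 2, the second integral is at most $C[H]^2+\mathcal K(G,f,f)$. In the first, complete the square:
$$2(\rho HH'-H^2)=\big(J(H')^2-H^2\big)+(\rho^2/J-1)H^2-J(H'-\rho H/J)^2.$$
The first bracket integrates to zero by (6). The second is controlled by Lemma 1(2). For the square, $J\ge2\delta$ and Lemma 1(1) give
$$J(H'-\rho H/J)^2\ge\delta(H'-H)^2-C\delta E_*\tau H^2.$$
Using $G\ge0$ and (13), we obtain
$$(Q(G,f),w^2f)\le-\tfrac\delta2D_G(H)-\tfrac16\iint|z|^\gamma G_*\Lambda H^2+C\delta N(H)+C\ell(H)+\mathcal K(G,f,f).$$

By (7) and (I2), $D_G(H)\ge c|H|_{s,\gamma/2}^2-CN(H)$. Also, $G$ has mass at least $3/4$ in a fixed ball, so $\int|z|^\gamma G_*\,dv_*\ge\frac12\langle v\rangle^\gamma$ for large $|v|$. The double integral is therefore at least $\frac12N(H)-C\ell(H)$.

The total coefficient of $N(H)$ is at most $-\frac1{12}+C\delta$. Fix $\delta$ so that this is at most $-\frac1{14}$. Since $\Lambda\ge2\mathfrak b$,
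$$(Q(G,f),w^2f)\le-c|H|_{s,\gamma/2}^2-c|\nu^{1/2}H|_0^2-\tfrac{\mathfrak b}8|H|_{\gamma/2}^2+C\ell(H)+\mathcal K(G,f,f).$$

Since $\delta\le1/8$, the norm $|w\mu|_{s,\gamma/2+2s}$ is bounded uniformly in $m$. Young's inequality and (16) give
$$\mathcal K(G,f,f)\le\tfrac{\mathfrak b}{100}|H|_{\gamma/2}^2+C\ell(H)+C\|f\|_{L^1}^2|wg|_{\gamma/2}^2,$$
$$|(Q(e,\mu),w^2f)|\le C|me|_{12}|H|_{s,\gamma/2}+10^{-3}\mathfrak b\,|we|_{\gamma/2}|H|_{\gamma/2}.$$
To finish, apply Young's inequality, (8), and
$$|me|_{12}^2\le\eta|we|_{\gamma/2}^2+C_\eta\int_{|v|\le R_\eta}e^2$$
with $\eta$ small. The constants are uniform because $m\le e^{E/8}$. ∎

### Spatial derivatives

Take $m=1$ in (16). Since $H^2(\mathbb T^3)$ is an algebra, for $36\le k\le46$ we get
$$\|Q(g,f)\|_{H^2_xH^{-s}_{k-\gamma/2}}\le C\|g\|_{H^2_xL^2_{12}}\|f\|_{H^2_xH^s_{k+2+\gamma/2}}+C\|f\|_{H^2_xL^2_2}\|g\|_{H^2_xL^2_{k+\gamma/2}}. \tag{18}$$
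The same bound holds with $L^2_x$ in place of $H^2_x$ in the three norms that involve $k$.

**Proposition 5.** Let $k\in\{46,48\}$, and write
$$\|f\|_X=\|mf\|_{X_k},\qquad\|f\|_Y=\|mf\|_{Y_k},\qquad\|f\|_Z=\|mf\|_{X_{k+\gamma/2}}.$$
There is $\varepsilon_1>0$ such that, if $\mu+g\ge0$ and $\|g\|_X\le\varepsilon_1$, then
$$\begin{aligned}(Q(\mu+g,\mu+f),f)_X\le{}&-c\|f\|_Y^2-c\|\nu^{1/2}f\|_X^2-\tfrac{\mathfrak b}{10}\|f\|_Z^2+\tfrac{\mathfrak b}{100}\|g\|_Z^2\\&+C\|f\|_{H^2_xL^2_v}^2+C\|g\|_{H^2_xL^2_v}^2+C\|f\|_X^2\|g\|_Z^2.\end{aligned} \tag{19}$$

*Proof.* For $|\alpha|\in\{0,2\}$, apply (17) to $Q(\mu+g,\partial^\alpha f)+Q(\partial^\alpha g,\mu)$ with the weight $\langle v\rangle^{k-4|\alpha|}m$. Integrating in $x$ and using $H^2_x\subset L^\infty_x$ gives the right side of (19).

The remaining Leibniz terms have the form $Q(\partial^2g,f)$ or $Q(\partial g,\partial f)$, and carry the weight $w=\langle v\rangle^{k-8}m$. We claim that
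$$\|wf\|_{H_x^{2-s/2}H^s_{\gamma/2+2s}}\le C\|f\|_Y.$$
At spatial frequency $\xi$, put $y=\langle\xi\rangle\langle v\rangle^{-4}$. The claim holds because $y^{2-s/2}/(1+y^2)$ is bounded and Lipschitz in $v$, uniformly in $\xi$.

Since $2-s/2>3/2$, the claim controls $|wf|_{s,\gamma/2+2s}$ in $L^\infty_x$ and $|w\partial f|_{s,\gamma/2+2s}$ in $L^3_x$. By (16) and $H^1_x\subset L^6_x$, the remaining terms contribute at most
$$C\|g\|_X\|f\|_Y^2+C\|f\|_X\|g\|_Z\|f\|_Z.$$
Use $\|f\|_Z\le\|f\|_Y$, Young's inequality and the smallness of $\varepsilon_1$. ∎

## 4. Local theory

Let $\mathcal S_T=L^\infty(0,T;X_{48})\cap L^2(0,T;Y_{48})$. Suppose that $f,g\in\mathcal S_T$ satisfy, in distributions,
$$\mathcal Tf=Q(\mu+g,\mu+f),\qquad f(0)=f_0. \tag{20}$$
By (18) and (10), $f$ is continuous in $X_{46}$. Moreover, the energy identity holds for $\|mf\|^2_{X_{46}}$ whenever $m$ is bounded and admissible. By (18), polynomials in $v$ of degree at most three are valid test functions. In particular, solutions of (1) in $\mathcal S_T$ conserve mass, momentum and energy.

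**Proposition 6.** There are $T,\varepsilon_2>0$ such that, if $\mu+f_0\ge0$ and $\|f_0\|_{X_{48}}\le\varepsilon_2/2$, then (1) has a unique solution in $\mathcal S_T$. It satisfies $\mu+f\ge0$.

*Proof.* Use the notation of Proposition 5 with $k=48$ and $m=1$. Put
$$\mathcal N(f)=\sup_{[0,T]}\|f\|_X^2+\int_0^T\big(c\|f\|_Y^2+\tfrac{\mathfrak b}5\|f\|_Z^2\big)\,dt,$$
where $c$ is small enough for both (17) and (19). Let $\mathcal B=\{g:\mu+g\ge0,\ \mathcal N(g)\le\varepsilon_2^2\}$, with $\varepsilon_2\le\varepsilon_1$. We show that (20) defines a contraction $g\mapsto f$ of $\mathcal B$.

*The linear problem.* Take Galerkin approximations of (20) in $X$, using trigonometric polynomials in $x$ with coefficients in $C_c^\infty(\mathbb R^3)$. Transport is skew in $X$, so (19) gives
$$\mathcal N(f^n)\le2\|f_0\|_X^2+(\tfrac15+CT)\mathcal N(g)+C\big(T+\mathcal N(g)\big)\mathcal N(f^n).$$
Thus $\mathcal N(f^n)\le\varepsilon_2^2$ for small $T$ and $\varepsilon_2$. A weak limit $f$ satisfies the same bound. It solves (20), because testing in $X$ against $e^{i\xi\cdot x}\chi(v)$ is the same as testing in $L^2$ after multiplying $\chi$ by a smooth positive function.

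*Positivity.* Put $F=\mu+f$, $G=\mu+g$, $F^-=\min(F,0)$ and $w=\langle v\rangle^{38}$. For smooth $u\ge0\ge h$ with $uh=0$,
$$(Q(G,u),h)=\int BG_*u\,h'\le0.$$
Smoothing $F$ and the maps $y\mapsto\max(y,0)$, $y\mapsto\min(y,0)$ extends this inequality to $u=F-F^-$ and $h=w^2F^-$.

Since $v\cdot\nabla_x(wF)\in L^2$, mollification in time justifies the chain rule for $\|wF^-\|_{L^2}^2$. By (17) with $e=0$,
$$\tfrac12\tfrac d{dt}\|wF^-\|_{L^2}^2\le(Q(G,F^-),w^2F^-)_{L^2_{x,v}}\le C(1+\|g\|_Y^2)\|wF^-\|_{L^2}^2.$$
Gronwall's lemma gives $F^-=0$, so $f\in\mathcal B$.

*Contraction.* Let $\tilde f,\tilde g\in\mathcal S_T$ be another pair satisfying (20). The differences $d=f-\tilde f$ and $e=g-\tilde g$ obey
$$\mathcal Td=Q(G,d)+Q(e,\mu)+Q(e,\tilde f).$$
Define $\mathcal N_0$ like $\mathcal N$, but with weight $\langle v\rangle^{38}$ and no $x$-derivatives. Put
$$\eta^2=\sup_{[0,T]}\|\tilde f\|_{X_{46}}^2+\int_0^T\big(\|\tilde f\|_Y^2+\|g\|_Y^2\big)\,dt.$$
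By (16), (17) and $Y_{48}\subset L^\infty_xH^s_{40+\gamma/2}$,
$$\mathcal N_0(d)\le(\tfrac15+CT)\mathcal N_0(e)+C(T+\eta^2)\mathcal N_0(d)+C\eta\sqrt{\mathcal N_0(d)\mathcal N_0(e)}.$$
Hence $\mathcal N_0(d)\le\frac12\mathcal N_0(e)$ when $T$ and $\eta$ are small. On $\mathcal B$ we have $\eta\le C\varepsilon_2$, so the map is well defined and contractive. By weak lower semicontinuity, $\mathcal B$ is complete for $\mathcal N_0^{1/2}$. The fixed point solves (1).

*Uniqueness.* Suppose a solution $\tilde f\in\mathcal S_T$ agrees with $f$ up to time $t_0$. By continuity in $X_{46}$, we have $\eta\le C\varepsilon_2$ on a short interval starting at $t_0$. The last estimate, with $e=d$, gives $d=0$ there. ∎

## 5. A time-integrated linear estimate

**Proposition 7.** Let $u\in L^2((0,T)\times\mathbb T^3;H^s_{38+\gamma/2})$ solve $\mathcal Tu+Lu=S$, with $\iint(1,v,|v|^2)u\,dv\,dx=0$ at all times. Then, with $C$ independent of $T$,
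$$\int_0^T\|u\|_{L^2_{x,v}}^2\,dt\le C\|u(0)\|_{L^2_xL^2_{36}}^2+C\int_0^T\|S\|_{L^2_xH^{-s}_{36-\gamma/2}}^2\,dt. \tag{21}$$

*Proof. Splitting.* Let $A=M\mathbf 1_{|v|\le R}$, with $R$ from (17) and $M$ a large constant. Solve
$$\mathcal Tg+\mathcal Lg+Ag=\mu^{-1/2}Au,\qquad g(0)=0,$$
by Galerkin approximation in $L^2_{x,v}$. By (I3) and $A\ge0$, there is a solution $g\in L^\infty_tL^2_{x,v}\cap L^2_{t,x}H^s_{\gamma/2}$. Define $u_1=u-\sqrt\mu\,g$ and $h=\mu^{-1/2}Au_1$. Then
$$\mathcal Tu_1+Lu_1+Au_1=S,\qquad \mathcal Tg+\mathcal Lg=h.$$

Apply (10) and (17) to the first equation, with $G=\mu$, $e=f=u_1$ and $w=\langle v\rangle^{36}$. For $M$ large, $A$ absorbs the integral over $|v|\le R$. It follows that
$$U:=\int_0^T\|u_1\|_{L^2_xL^2_4}^2\,dt$$
is bounded by the right side of (21). It remains to prove $W\le CU$, where $W=\int_0^T\|g\|^2_{L^2_xL^2_{\gamma/2}}\,dt$.

The Galerkin energy inequality passes to the limit by weak lower semicontinuity, and gives
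$$\mathcal M:=\operatorname*{ess\,sup}_t\|g\|_{L^2_{x,v}}^2+\int_0^T\|(1-P)g\|_{L^2_xH^s_{\gamma/2}}^2\,dt\le C\int_0^T|(h,g)|\,dt\le C\sqrt{UW}. \tag{22}$$

*The fluid part.* Let $\hat g$ be the Fourier coefficient of $g$ at $\xi\in2\pi\mathbb Z^3$, and put $\phi=P\hat g$. For $\xi=0$, the moment condition on $u$ gives $|\phi|_0\le C|\hat u_1|_4$.

For $\xi\ne0$, put $V=v\cdot\xi/|\xi|$ and $e_0=\sqrt\mu$. Let $K$ be the restriction of $(1-P)V$ to $\operatorname{ran}P$. Its kernel is $\mathbb Ce_0$. Indeed, if $V(a+\mathbf b\cdot v+c|v|^2)$ is a collision invariant, its cubic part gives $c=0$, and its quadratic part then gives $\mathbf b=0$. Put
$$\phi_0=(\phi,e_0),\qquad\phi_1=(\phi,Ve_0),\qquad\tilde\phi=\phi-\phi_0e_0.$$
Then $|\phi_1|\le|\tilde\phi|_0\le C|K\phi|_0$, uniformly in $\xi$ by rotation invariance.

Let $q$ be the orthogonal projection of $\hat g$ onto $\operatorname{ran}K$, and let $\omega=|(1-P)\hat g|_{s,\gamma/2}+|\hat h|_0$. Thus $|q|_0\le C\omega$. Test the equation for $\hat g$ against $\sqrt\mu$ times polynomials of degree at most three. The collision terms are $O(\omega)$ by (16), so
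$$\partial_tq=-i|\xi|\big(K\phi+O(\omega)\big),\qquad\partial_t\phi=-i|\xi|\big(PV\phi+O(\omega)\big).$$
Since $(V\phi,e_0)=\phi_1$ and $(V\phi,Ve_0)=\phi_0+O(|\tilde\phi|_0)$, we obtain
$$|\xi|^{-1}\tfrac d{dt}\operatorname{Im}(q,K\phi)\le-c|\tilde\phi|_0^2+C\omega(|\phi|_0+\omega),$$
$$|\xi|^{-1}\tfrac d{dt}\operatorname{Im}(\phi_1\overline{\phi_0})\le-\tfrac12|\phi_0|^2+C(|\tilde\phi|_0^2+\omega^2).$$
Add a small multiple of the second inequality to the first. This gives a functional $I_\xi$ with
$$|I_\xi|\le C|\hat g|_0^2,\qquad \tfrac d{dt}I_\xi\le-c|\phi|_0^2+C\omega^2.$$
Integrating in time and summing over $\xi$ yields $\int_0^T\|Pg\|_{L^2}^2\,dt\le C(\mathcal M+U)$. By (22), $W\le C(\sqrt{UW}+U)$, and hence $W\le CU$. ∎

## 6. The uniform energy inequality

**Proposition 8.** There are $\varepsilon_3>0$ and $C_0\ge1$, depending only on $B$, with the following property. Let $f\in\mathcal S_T$ solve (1), with $\mu+f\ge0$ and $\iint(1,v,|v|^2)f_0=0$. Let $m$ be admissible, possibly unbounded, with $-E\ddot\psi\le\dot\psi$. If $\|mf(t_0)\|_{X_{46}}\le\varepsilon_3$, then for $t_0\le t\le T$,
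$$\|mf(t)\|_{X_{46}}^2+\int_{t_0}^t\big(\|mf\|_{Y_{46}}^2+\|\nu^{1/2}mf\|_{X_{46}}^2\big)\le C_0^2\|mf(t_0)\|_{X_{46}}^2. \tag{23}$$

*Proof.* First let $m$ be any bounded admissible weight. Use the notation of Proposition 5 with $k=46$. Suppose $\|f\|_X\le\varepsilon$ on $[t_0,t]$, where $\varepsilon$ is small. Then (19) with $g=f$ gives
$$\|f(t)\|_X^2+c\int_{t_0}^t\big(\|f\|_Y^2+\|\nu^{1/2}f\|_X^2\big)\le\|f(t_0)\|_X^2+C\int_{t_0}^t\|f\|_{H^2_xL^2_v}^2.$$
Apply (21) to $u=\partial^\alpha f$ and $S=\partial^\alpha Q(f,f)$, for $|\alpha|\in\{0,2\}$. By (18) with $k=36$, and because $1/m\le1$ is $1$-Lipschitz,
$$\int_{t_0}^t\|f\|_{H^2_xL^2_v}^2\le C\|f(t_0)\|_X^2+C\varepsilon^2\int_{t_0}^t\|f\|_Y^2.$$
Fix $\varepsilon$ so that the last term is absorbed. This proves (23) as long as $\|f\|_X\le\varepsilon$. With $\varepsilon_3=\varepsilon/(2C_0)$, continuity in $X_{46}$ shows that this condition persists up to $T$.

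For unbounded $m$, put $\psi_n(E)=\psi(E_n)$, where $E_n=nE/(n+E)$. We have $\dot E_n\le E_n/E$ and $0\le-E\ddot E_n\le2\dot E_n$. Hence $\psi_n$ satisfies (11). It is bounded, $\psi_n\uparrow\psi$, and $\dot\psi_n\to\dot\psi$. Apply (23) to $e^{\psi_n}$ and pass to the limit by Fatou's lemma and weak lower semicontinuity. ∎

## 7. Proof of the theorem

Take $\varepsilon_0\le\varepsilon_3/(3C_0)$. Proposition 8 has two consequences on any interval of existence.

- Taking $m=1$ gives $\|f(t)\|_{X_{46}}\le\varepsilon_3/3$.
- If $m$ is as in Proposition 8 and $\|mf_0\|_{X_{46}}\le3\varepsilon_0$, then (23) holds for **all** $t_0\le t$.

### Part (a)

Let $k\ge48$ and $j=k-46$. Suppose $f(t_0)\in X_k$; we may assume $f(t_0)\ne0$. Choose
$$m=(1+\eta E)^{j/2},\qquad\eta^{j/2}=c_k\frac{\|f(t_0)\|_{X_{46}}}{\|f(t_0)\|_{X_k}}\le c_k. \tag{24}$$
For small $c_k$, this weight is admissible and satisfies $-E\ddot\psi\le\dot\psi$. Since $m\le2+C_k\eta^{j/2}\langle v\rangle^j$, a further decrease of $c_k$ gives
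$$\|mf(t_0)\|_{X_{46}}\le3\|f(t_0)\|_{X_{46}}\le\varepsilon_3.$$
The multiplier $\eta^{j/2}\langle v\rangle^j/m$ is bounded by $1$ and is $j$-Lipschitz. Dividing (23) by $\eta^j$ therefore gives
$$\|f(t)\|_{X_k}^2+\int_{t_0}^t\|f\|_{Y_k}^2\le C_k\|f(t_0)\|_{X_k}^2,\qquad t_0\le t. \tag{25}$$

Now fix $\varepsilon_0$ so that also $C_{48}^{1/2}\varepsilon_0\le\varepsilon_2/2$. By (25), Proposition 6 can be iterated indefinitely. This proves (a).

### A decay principle

Both (23) and (25) have the form
$$\mathcal E(t)+\int_{t_0}^t\mathcal D\le C\mathcal E(t_0)\qquad\text{for all }t_0\le t.$$
Suppose also that $\mathcal E\le A\mathcal D+\mathcal R$, where $A$ and $\mathcal R$ are constants. Averaging $\mathcal E(t)\le C\mathcal E(t_1)$ over $t_1\in[t_0,t]$ gives
$$\mathcal E(t)\le\frac{C_1A}{t-t_0}\mathcal E(t_0)+C_1\mathcal R. \tag{26}$$
Iterating over intervals of length $2C_1A$ gives
$$\mathcal E(t)\le C\big(e^{-ct/A}\mathcal E(0)+\mathcal R\big). \tag{27}$$

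### Part (b)

Use the weight (24) with $t_0=0$. Since $\gamma\ge0$, we have $\nu\ge1$. Thus (27) applies to $\mathcal E=\|mf\|_{X_{46}}^2$ with $A=1$ and $\mathcal R=0$. Divide by $\eta^j$. The resulting rate depends only on $C_0$.

### Part (c)

Let $\mathcal E=\|f\|_{X_l}^2$, $\mathcal D=\|f\|_{Y_l}^2$ and $q=2(k-l)/|\gamma|$. For any $A>0$, split the velocities at $\langle v\rangle^{|\gamma|}=A$. By (a),
$$\mathcal E\le A\mathcal D+C_kA^{-q}\|f_0\|_{X_k}^2.$$
Apply (26) with $t_0=t/2$ and $A=2^{-q-2}t/C_1$:
$$t^q\mathcal E(t)\le\tfrac12(t/2)^q\mathcal E(t/2)+C_{k,l}\|f_0\|_{X_k}^2.$$
Take the supremum over $t\le T$, absorb the first term on the right, and let $T\to\infty$. Together with (a), this proves (c).

### Part (d)

Here constants may depend on $k$. Fix a nonzero radial $\phi\in C_c^\infty(\{1<|v|<2\})$ with $0\le\phi\le1$ and $\int|v|^k\phi\le\frac12$. Put $\phi_R=\phi(\cdot/R)$ and
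$$f_0=R^{-k-3}\phi_R-\chi_R.$$
Choose $\chi_R$ as a linear combination of two fixed bounded radial functions supported in the unit ball, so that $f_0$ has zero mass and energy. Then $\|\chi_R\|_\infty\le CR^{2-k}$ and $\|f_0\|_{X_{48}}\le CR^{48-k-3/2}$.

For large $R$, the corresponding solution belongs to $\mathfrak A$. By uniqueness it is independent of $x$. Put $F=\mu+f$. Part (a) gives $|\mathbf 1_{|v|\ge R/2}F(t)|_{48}\le CR^{48-k-3/2}$ for all $t$. Hence
$$|\mathbf 1_{|v|\ge R/2}F|_0\le CR^{-k-3/2},\qquad\int_{|v|\ge R/2}\langle v\rangle^{\gamma+2}F\le CR^{\gamma+2-k}. \tag{28}$$

By (3) and Taylor's formula,
$$|\operatorname{Av}(\phi_R'-\phi_R)|\le C\zeta^2\big(|z|/R+|z|^2/R^2\big).$$
The left side vanishes unless $|v|^2+|v_*|^2\ge R^2$. By symmetry of this bound in $v$ and $v_*$,
$$\Big|\frac d{dt}\int f\phi_R\Big|\le CR^{-2}\iint_{|v|\ge R/2}|z|^{\gamma+1}\langle v\rangle FF_*\le CR^{\gamma-k}.$$
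For the last inequality, on $|z|\ge1$ use $|z|^{\gamma+1}\le C\langle v\rangle^{\gamma+1}\langle v_*\rangle^2$ and (28). On $|z|<1$, use $\langle v\rangle\asymp\langle v_*\rangle$ and Young's convolution inequality. That part is at most $CR^{-k-7/2}$, which suffices because $\gamma>-3$.

It follows that
$$\|f(t)\|_{L^1}\ge\int f(t)\phi_R\ge R^{-k}\Big(\int\phi^2-CtR^\gamma\Big).$$
Choose $R$ by $t=cR^{|\gamma|}$, with $c$ small. This proves (d).

### Part (e)

Here constants may depend on $f_0,\beta,a_0$ and $n_0$. With $y=a\langle v\rangle^\beta$,
$$c\,e^{sy/3}\le\mathcal G_\beta^a\le Ce^{2sy}. \tag{29}$$
The upper bound follows from $y^n/\Gamma(n+1)\le2^{-n}e^{2y}$. For the lower bound, keep the term with $y/e-4/\beta<n\le y/e$ and use $\Gamma(n+1)\le n^n$.

Let $m=e^{\eta\langle v\rangle^\beta}$, where $2\eta\le\min(\delta,sa_0/7)$, and put $a=\eta/s<a_0$. Both $m$ and $m^2$ are admissible and satisfy $-E\ddot\psi\le\dot\psi$. By (29),
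$$\|m^2f_0\|_{X_{46}}\le C\|f_0\|_{\mathcal X_{a_0}^\beta},\qquad\|f\|_{\mathcal X_a^\beta}\le C\|mf\|_{X_{46}}.$$
By dominated convergence, we can choose $\eta>0$ so small that $\|m^2f_0\|_{X_{46}}\le3\varepsilon_0$. Then (23) holds for both weights and all $t_0\le t$.

For the weight $m$, the damping rate satisfies $\nu\ge c\langle v\rangle^{\gamma+\beta s}$. Put
$$\mathcal E=\|mf\|_{X_{46}}^2,\qquad\mathcal D=\|\nu^{1/2}mf\|_{X_{46}}^2.$$
If $\gamma+\beta s\ge0$, then (27) with $\mathcal R=0$ gives exponential decay.

Otherwise, put $q=-\gamma-\beta s>0$. Splitting at $\langle v\rangle=R$ and using (23) for $m^2$ gives
$$\mathcal E\le CR^q\mathcal D+Ce^{-2\eta R^\beta}\|m^2f_0\|_{X_{46}}^2.$$
By (27),
$$\mathcal E(t)\le C\big(e^{-ctR^{-q}}+e^{-2\eta R^\beta}\big)\|f_0\|_{\mathcal X_{a_0}^\beta}^2.$$
The choice $R=t^{1/(\beta+q)}$ proves (e), and completes the proof of the theorem. ∎
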